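# A hook-length formula for Hurwitz numbers of every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vakil expressed the single Hurwitz numbers of genus 0 and 1 through trees and unicyclic graphs with "clumps", and asked for a version in higher genus. We show that his trees compute the Hurwitz numbers of every genus once each tree is weighted by an explicit product of hook factors. We prove a corresponding formula for all double Hurwitz numbers. As an application we find the asymptotic equivalent of the classical connected Hurwitz numbers when the genus is proportional to the degree, answering a question of Chapuy, Louf and Walsh.

## 1. Introduction

Let $\alpha=(\alpha_1,\dots,\alpha_l)$ be a partition of $d$, and put $r_g=d+l+2g-2$. The Hurwitz number $G^g_\alpha$ counts connected genus $g$ covers of $\mathbb P^1$ with profile $\alpha$ over $\infty$ and $r_g$ fixed simple branch points. Points over $\infty$ are labelled, and each cover has weight $1/|\mathrm{Aut}|$.

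For partitions $\mu,\nu$ of $d$ with $m$ and $n$ parts, the double Hurwitz number $H^g_{\mu,\nu}$ is defined in the same way, with labelled profiles $\mu,\nu$ over $\infty,0$. Put
$$G_\alpha(t)=\sum_{g\ge0}G^g_\alpha\frac{t^{r_g}}{r_g!},\qquad H_{\mu,\nu}(t)=\sum_{g\ge 0}H^g_{\mu,\nu}\frac{t^{m+n+2g-2}}{(m+n+2g-2)!}.$$
Then $H_{\alpha,1^d}=d!\,G_\alpha$.

### 1.1 Known results

Split $\{1,\dots,d\}$ into *clumps* of sizes $\alpha_i$. Let $\mathcal T_\alpha$ be the set of trees on $\{1,\dots,d\}$ whose restriction to each clump is a tree, and let $T^0_\alpha=|\mathcal T_\alpha|$. Let $T^1_\alpha$ count connected loopless graphs with one cycle and a chosen spanning tree in each clump, with weight $1/|\mathrm{Aut}|$. The main theorem of Vakil [V] is
$$G^0_\alpha=\frac{r_0!\,T^0_\alpha}{d\prod(\alpha_i-1)!},\qquad G^1_\alpha=\frac{r_1!\,T^1_\alpha}{12\prod(\alpha_i-1)!}.\tag{1}$$
He remarks that none of the obvious extensions to higher genus seem to work.

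Goulden and Jackson [GJ] found explicit formulas in genus 1 and 2. In arbitrary genus there are formulas of other kinds:

- the ELSV formula in terms of Hodge integrals [ELSV];
- product formulas when one profile has a single part [SSV, GJV];
- sums over genus $g$ tropical covers [CJM];
- Johnson's algorithm [J], which writes $\sinh(td/2)H_{\mu,\nu}(t)$ as a sum of products of hyperbolic sines away from the walls $\sum_I\mu_i=\sum_J\nu_j$;
- the operator formulas of [BDKS].

The strongest tree formula I know is due to Duchi, Poulalhon and Schaeffer [DPS]. It writes every genus 0 double Hurwitz number as a positive sum over bipartite trees, or forests on the walls. Their bijection extends to higher genus, but their counting formulas are for genus 0.

The asymptotics of $G^g_{1^d}$ are known when $g$ or $d$ is fixed (see [DYZ]). Louf and Teyssier [LT] recently treated the range $2g/d-\log d\to\infty$. For $g$ proportional to $d$, Chapuy, Louf and Walsh [CLW] estimated the *disconnected* numbers up to a factor $e^{o(d)}$. They posed the connected case, to the same accuracy, as an open problem.

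### 1.2 New results

Fix any vertex $o\in\{1,\dots,d\}$. The *hook length* $h_e$ of an edge $e$ of $T\in\mathcal T_\alpha$ is the number of vertices that $e$ separates from $o$.

A *marking* is a choice of one vertex in each clump. Given a marking, direct each edge inside a clump away from the marked vertex of that clump. Replace every other edge by two opposite arcs. This gives $r_0$ arcs. For an arc $\gamma$ coming from the edge $e$, put $f_\gamma=h_e$ if $\gamma$ points away from $o$, and $f_\gamma=-h_e$ otherwise.

**Theorem A.** *For every $\alpha$ and every choice of $o$,*
$$G_\alpha(t)=\frac1{d\prod\alpha_i!}\sum_{T\in\mathcal T_\alpha}\ \sum_{\text{markings}}\ \prod_{\gamma}\frac{e^{tf_\gamma}-1}{f_\gamma}.$$
*Equivalently, let $X_T=\sum_\gamma f_\gamma\zeta_\gamma$, where the marking is uniformly random and the $\zeta_\gamma$ are independent and uniform on $[0,1]$. Then for all $g\ge0$,*
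$$G^g_\alpha=\frac{r_g!}{d\prod(\alpha_i-1)!}\sum_{T\in\mathcal T_\alpha}\frac{\mathbb E\,X_T^{2g}}{(2g)!}.\tag{2}$$

Every term of (2) is nonnegative, and the index set does not depend on $g$. The case $g=0$ is the first formula in (1). In Section 3 we recover the second from the case $g=1$.

For example, take the clumps $\{1,2\},\{3\}$ and $o=3$. Each of the two trees contributes $\sinh^2t\cdot2\sinh t$, so $G_{(2,1)}(t)=\frac23\sinh^3t$. This gives $G^0=4$, $G^1=40$, $G^2=364$.

To state the double version, take white vertices with weights $w_v=\mu_1,\dots,\mu_m$ and black vertices with weights $w_v=\nu_1,\dots,\nu_n$. The root $\rho$ is the first white vertex. A spanning tree $T$ of the complete bipartite graph carries unique integers $k_e$ with $\sum_{e\ni v}k_e=w_v$ for all $v$. Call $T$ *admissible* if all $k_e\ge0$, and $k_e>0$ whenever the end of $e$ farther from $\rho$ is black.

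A *framing* of $T$ consists of an edge $e_0$ at $\rho$ and, for each vertex $v$, a rooted tree $R_v$ whose vertex set is the set of edges at $v$. Direct each $R_v$ away from its root. The union $R$ of the $R_v$ is a tree on $E(T)$ with $m+n-2$ arcs.

For an arc $\gamma=(e\to e')$ put $k_\gamma=k_e$. Put $f_\gamma=\pm\sum k_{e''}$, summed over the component of $R-\gamma$ that does not contain $e_0$. The sign is $+$ exactly when that component contains $e'$.

**Theorem B.** *For all $\mu,\nu$, including those on walls,*
$$H_{\mu,\nu}(t)=\frac1{d\mu_1}\sum_{T\text{ admissible}}\ \sum_{\text{framings}}e^{\frac t2(\sum_ek_e^2-dk_{e_0})}\,\frac{\sinh(tdk_{e_0}/2)}{\sinh(td/2)}\prod_{\gamma}\frac{e^{tk_\gamma f_\gamma}-1}{f_\gamma}.$$
*Here the last factor means $t\int_0^{k_\gamma}e^{tf_\gamma s}\,ds$.*

By Cayley's formula, the lowest coefficient is $\frac1d\sum_T\prod_vw_v^{\deg v-1}$. Away from the walls this is the formula of [DPS].

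**Corollary.** *For all $\mu,\nu$ there is a bounded symmetric random variable $X$ such that, for all $g$,*
$$H^g_{\mu,\nu}=\binom{m+n+2g-2}{2g}H^0_{\mu,\nu}\;\mathbb EX^{2g}.$$
*In particular, $H^g_{\mu,\nu}\big/\binom{m+n+2g-2}{2g}$ is a Stieltjes moment sequence in $g$, and so is log-convex.*

Indeed, $\sinh(kx)/\sinh x$ is a sum of $k$ exponentials. So Theorem B shows that the even function $H_{\mu,\nu}(t)/t^{m+n-2}$ is the Laplace transform of a positive measure with compact support.

For the asymptotic result, define for $u>0$
$$\kappa(u)=\Big(\frac{u/2}{\sinh(u/2)}\Big)^2,\qquad\psi=\kappa-1-\log\kappa,\qquad\Phi(u)=\frac1u\int_0^u\psi(s)\,ds.$$

**Theorem C.** *Fix $\varepsilon>0$. As $d\to\infty$, uniformly for $\varepsilon d\le g\le d^{5/4}$,*
$$G^g_{1^d}\sim\frac{(2d+2g-2)!\;d^{\,d+2g-3}}{\pi\,u^{2g-1}}\sqrt{\frac{\kappa(u)(1-\kappa(u))}{u\Phi'(u)+u^2\Phi''(u)}}\;e^{d\Phi(u)},$$
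*where $u>0$ is the unique solution of $u\Phi'(u)=2g/d$.*

This answers the question of [CLW] with error $1+o(1)$ in place of $e^{o(d)}$. Together with [LT], it covers all $g\ge\varepsilon d$.

### 1.3 Sources and scope

Sections 2.1 and 2.2 are a finite-dimensional form of the factorization problem and logarithmic string equations that Takasaki [T] used for Okounkov's tau function [O]. The new step is to solve these equations by trees. Lemma 3 is related to the tree expansions for hard rods in [B, KW]. For $\alpha=1^d$, Theorem A is equivalent to the Toda equation of [P, O]. Section 4 borrows the idea of reading a recurrence as a random walk from [EFLW], and a character bound from [DS].

Theorem A uses weighted trees. It is not an unweighted count of graphs with $g$ cycles, and the proof is not bijective.

## 2. Proof of Theorem B

### 2.1 A factorization

Fix a real $t\neq 0$, and let $\Omega$ be the set of all white and black vertices. The commutative algebra $\mathcal C=\mathbb R[x_v:v\in\Omega]/(x_v^2)$ has basis $x_S=\prod_{v\in S}x_v$. Let $a(S)$ and $b(S)$ be the total white and black weights of $S$.

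Let $p_k$ be the sum of the $x_v$ over white vertices of weight $k$, and define $p'_k$ likewise for black vertices. Regard these as power sums, and put
$$\tau_z=\sum_\lambda e^{t(c(\lambda)+z|\lambda|)}s_\lambda(p)s_\lambda(p')\in\mathcal C,\qquad c(\lambda)=\tfrac12\sum_i\lambda_i(\lambda_i-2i+1).$$
Only partitions with $|\lambda|\le d$ contribute. The classical character formula for Hurwitz numbers (see [O]) says that
$$[x_\Omega]\log\tau_z=e^{tzd}H_{\mu,\nu}(t).\tag{3}$$

Define a second associative product on $\mathcal C$ by
$$x_S*x_{S'}=e^{\frac t2(a(S)b(S')-a(S')b(S))}\,x_Sx_{S'}.$$
Let $\mathcal C_-$ and $\mathcal C_+$ be spanned by the $x_S$, $S\ne\emptyset$, with $a(S)<b(S)$ and $a(S)\ge b(S)$ respectively. Both are closed under $*$. Write $(\cdot)_\pm$ for the projections onto them.

Put $A=\exp\sum p_k/k$ and $B=\exp\sum p'_k/k$. There is a unique factorization
$$A*B=U*V,\qquad U\in1+\mathcal C_-,\quad V\in1+\mathcal C_+,$$
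because the coefficient of $x_S$ in $U+V$ is determined by coefficients of smaller sets. Inverses of $U$ and $V$ are taken with respect to $*$. Let $V_0$ be the part of $V$ with $a(S)=b(S)$, including the constant term.

**Lemma 1.** $V_0=\tau_{1/2}/\tau_{-1/2}$.

*Proof.* Send $x_S$ to the $\mathbb Z\times\mathbb Z$ matrix over $\mathcal C$ whose $(i,j)$ entry is $e^{tb(S)(i+j)/2}x_S$ when $j-i=a(S)-b(S)$, and zero otherwise. Comparing exponents shows that $*$ becomes multiplication of band matrices.

Write $\mathsf h_k$ for the complete symmetric functions. The matrices of $A$ and $B$ are
$$A_{ij}=\mathsf h_{j-i}(p),\qquad B_{ji}=e^{t(j^2-i^2)/2}\,\mathsf h_{j-i}(p').$$
Apply Cauchy–Binet to the principal minor of $AB$ on $\{s-N+1,\dots,s\}$, where $N\ge d$. The intermediate index sets are $\{\lambda_i+s+1-i\}_{i\le N}$, and
$$\tfrac12\sum_i\big[(\lambda_i+s+1-i)^2-(s+1-i)^2\big]=c(\lambda)+(s+\tfrac12)|\lambda|.$$
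By Jacobi–Trudi, the minor equals $\tau_{s+1/2}$. So the minors on $[-d,0]$ and $[-d,-1]$ are $\tau_{1/2}$ and $\tau_{-1/2}$.

Row 0 of $U^{-1}$ is supported on $[-d,0]$ and has diagonal entry 1. Hence a row operation in the first minor replaces row 0 of $AB$ by row 0 of $V$. On the columns $[-d,0]$ this row is $(0,\dots,0,V_0)$. Thus $\tau_{1/2}=V_0\tau_{-1/2}$. ∎

### 2.2 A closed system of equations

Define $\partial_vx_S=w_vx_S$ if $v\in S$, and $\partial_vx_S=0$ otherwise. This is a derivation for both products. Let $D_a$ and $D_b$ be the sums of the $\partial_v$ over white and over black vertices. Put
$$\xi=U^{-1}*D_bU,\qquad\eta=D_aV*V^{-1},\qquad P_v=\begin{cases}U^{-1}*x_v*U&v\text{ white},\\ V*x_v*V^{-1}&v\text{ black}.\end{cases}$$

**Lemma 2.** *We have*
$$\xi=\sum_{v\text{ black}}(P_v)_-,\qquad\eta=\sum_{v\text{ white}}(P_v)_+,\qquad[x_\Omega]P_\rho=2\mu_1\sinh(td/2)\,H_{\mu,\nu}(t).$$

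*Proof.* The element $\partial_v(A*B)$ equals $x_v*A*B$ for white $v$, and $A*B*x_v$ for black $v$. In both cases, differentiating $A*B=U*V$ gives
$$P_v=U^{-1}*\partial_vU+\partial_vV*V^{-1}.$$
The two terms lie in $\mathcal C_-$ and $\mathcal C_+$ respectively. This proves the first two identities.

The two products agree on monomials with $a=b$. So the part of $P_\rho$ with $a=b$ is $\partial_\rho\log V_0$. Now apply Lemma 1 and (3). ∎

### 2.3 An identity for intervals

For closed intervals $I_i=[\ell_i,\ell_i']$, $0\le i\le s$, let $N(I_0,\dots,I_s)$ be the number of rooted trees on $\{0,\dots,s\}$ such that $\ell_j\in I_i$ whenever $j$ is a child of $i$. Any vertex may be the root.

**Lemma 3.** *Let $k_0,\dots,k_s\ge0$ have sum $w>0$. For $\theta\in[-w/2,w/2]^s$ put*
$$y_i(\theta)=\theta_i+\tfrac12\sum_{j=1}^sk_j\operatorname{sgn}(\theta_j-\theta_i)\qquad(1\le i\le s).$$
*The image of Lebesgue measure under $\theta\mapsto y$ has density $N(I_0,\dots,I_s)$, where $I_i$ has length $k_i$ and centre $y_i$, and $y_0=0$.*

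*Proof.* On the chamber $\theta_{i_1}<\dots<\theta_{i_s}$ the map is a translation, and
$$\ell'_{i_1}-\ell_0=\theta_{i_1}+\tfrac w2,\qquad\ell'_{i_{j+1}}-\ell_{i_j}=\theta_{i_{j+1}}-\theta_{i_j},\qquad\ell'_0-\ell_{i_s}=\tfrac w2-\theta_{i_s}.$$
So the density is the number of *good* cyclic orders of $\{0,\dots,s\}$, meaning those with $\ell_i\le\ell'_j$ whenever $j$ immediately follows $i$.

We may assume that the left endpoints are distinct. Let $\ell_x$ be the largest. Deleting $x$ from a good cyclic order leaves a good one. Inserting $x$ just before $j$ in a good cyclic order gives a good one exactly when $\ell_x\in I_j$. So adding $x$ multiplies the count by $\#\{j\ne x:\ell_x\in I_j\}$.

The number $N$ satisfies the same recursion, since $x$ must be a leaf. Both counts are 1 for a single interval. ∎

### 2.4 Expansion in trees

Let $v$ be white, of weight $w$. The maps $e^{t\theta D_b}$ are automorphisms for $*$. Put $U(\theta)=e^{t\theta D_b}U$ and $\xi(\theta)=e^{t\theta D_b}\xi$. From the definitions,
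$$P_v=x_v\cdot\big(U(-w/2)^{-1}*U(w/2)\big),\qquad U'(\theta)=t\,U(\theta)*\xi(\theta).$$
Iterated integration gives the finite sum
$$P_v=x_v\sum_{s\ge0}t^s\int_{-w/2<\theta_1<\dots<\theta_s<w/2}\xi(\theta_1)*\dots*\xi(\theta_s)\,d\theta.$$

Choose monomials $x_{S_i}$ from the factors $\xi(\theta_i)$, and write $h_i=b(S_i)$ and $k_i=b(S_i)-a(S_i)>0$. A pair with $\theta_i<\theta_j$ contributes $e^{t(h_ik_j-h_jk_i)/2}$ to the $*$-product. So the total exponential factor is $\exp(t\sum h_iy_i(\theta))$.

Suppose that $v\in S$ and $k_0:=a(S)-b(S)\ge0$. If the $S_i$ partition $S\setminus\{v\}$, then $k_0+\dots+k_s=w$. Lemma 3 therefore gives
$$[x_S]P_v=\sum_{\{S_1,\dots,S_s\}}t^s\prod_i[x_{S_i}]\xi\ \int_{\mathbb R^s}N(I_0,\dots,I_s)\,e^{t\sum h_iy_i}\,dy.\tag{4}$$
The sum is over unordered set partitions of $S\setminus\{v\}$ with all $k_i>0$.

For black $v$, put $V(\theta)=e^{t\theta D_a}V$ and $\eta(\theta)=e^{t\theta D_a}\eta$. Then
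$$P_v=x_v\cdot\big(V(w/2)*V(-w/2)^{-1}\big),\qquad V'(\theta)=t\,\eta(\theta)*V(\theta).$$
Reversing the order of a product and exchanging $a$ with $b$ leaves its exponential factor unchanged. So (4) also holds for black $v$, with $\eta$ in place of $\xi$ and with $a,b$ exchanged. In this case $k_i=0$ is allowed.

Substitute Lemma 2 into (4) repeatedly, starting from $[x_\Omega]P_\rho$. Each step chooses in each block $S_i$ a child of $v$ of the opposite colour, and that block becomes the vertex set of the child's subtree. The projections in Lemma 2 require $k_i>0$ for a black child and $k_i\ge0$ for a white child. So the result is a sum over admissible trees, in which $k_i$ is the number $k_e$ on the edge to the child.

Give each edge $e$ an interval $I_e$ of length $k_e$ and centre $y_e$. Give the root an auxiliary parent edge with interval $\{0\}$. At each vertex, translate (4) so that $I_0$ is the interval of the parent edge.

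The number $h_i$ is the total weight of the vertices of the child's colour in $S_i$. It therefore equals the sum of $k_e$ over the edge to that child and all edges below it. Hence the exponents $\sum_i h_i(y_i-y_0)$ at the various vertices add up to $\sum_ek_ey_e$.

At the root, the point interval must almost everywhere be a leaf. It contributes the factor $\#\{e_0\ni\rho:0\in I_{e_0}\}$. Thus
$$[x_\Omega]P_\rho=t^{m+n-1}\sum_T\sum_{e_0\ni\rho}\int_{\mathbb R^{E(T)}}\mathbf 1_{0\in I_{e_0}}\prod_vN(I_e:e\ni v)\;e^{t\sum k_ey_e}\,dy.$$

Expanding each $N$ chooses a framing. For a fixed framing, use the coordinates $\ell_{e_0}\in[-k_{e_0},0]$ and $s_\gamma=\ell_{e'}-\ell_e\in[0,k_\gamma]$, where $\gamma=(e\to e')$. The Jacobian is $\pm1$ because $R$ is a tree. Since $\sum k_e=d$, we have
$$\sum_ek_ey_e=\tfrac12\sum_ek_e^2+d\,\ell_{e_0}+\sum_\gamma f_\gamma s_\gamma.$$
The framing therefore contributes
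$$e^{\frac t2\sum k_e^2}\;\frac{1-e^{-tdk_{e_0}}}d\prod_\gamma\frac{e^{tk_\gamma f_\gamma}-1}{f_\gamma}.$$
Dividing by $2\mu_1\sinh(td/2)$, as in Lemma 2, proves Theorem B. ∎

## 3. Proof of Theorem A

Take $\mu=\alpha$ and $\nu=1^d$, numbering the parts so that $o$ lies in the first clump. In an admissible tree, each black vertex $x$ has a parent edge $e_x$ with $k=1$. All other edges have $k=0$. So the $i$th white vertex has exactly $\alpha_i$ children.

At the cost of a factor $\alpha_1\,d!/\prod\alpha_i!$, we may assume by symmetry that these sets of children are the clumps and that $e_0=e_o$. Since $\sum k_e^2=d$ and $k_{e_0}=1$, the exponential and hyperbolic prefactors in Theorem B equal 1.

A framing contributes zero if some arc starts at an edge with $k=0$. In the remaining framings:

- the arcs among the $e_x$ form a rooted tree on each clump;
- each edge $z$ with $k_z=0$, joining a black vertex $x$ to its white child $i$, lies on exactly two arcs $e_x\to z\leftarrow e_{x'}$, where $x'$ is any vertex of clump $i$.

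Replace each such pair of arcs by the edge $xx'$. This gives a bijection onto marked trees in $\mathcal T_\alpha$. The two arcs at $z$ have $f=h_{xx'}$ and $f=-h_{xx'}$, and the arcs inside clumps have the values $f_\gamma$ of Theorem A. Since $H_{\alpha,1^d}=d!\,G_\alpha$, the first formula follows.

Finally, $(e^{tf}-1)/f=t\,\mathbb Ee^{tf\zeta}$, and there are $\prod\alpha_i$ markings. This gives (2). ∎

**Recovering Vakil's genus 1 formula.** Take $T$ uniformly at random and write $X=X_T$. Give the vertices heights $y_x$, defined up to translation, as follows. Along an arc $\gamma$ inside a clump, the height increases by $\zeta_\gamma$. Along any other edge $xx'$, it increases by $\zeta_{x\to x'}-\zeta_{x'\to x}$, which has variance $1/6$.

Then $X=\sum_x(y_x-y_o)$. By Theorem A, $\mathbb EX^2$ does not depend on $o$. Averaging over $o$ gives
$$\mathbb EX^2=\tfrac{d^2}2\,\mathbb E(y_x-y_{x'})^2,$$
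where $x,x'$ are independent uniform vertices.

For a single clump of size $a$, the formula $G_{(a)}(t)=(2\sinh\frac{at}2)^{a-1}/(a\cdot a!)$ of [SSV] gives $\mathbb E(y_x-y_{x'})^2=(a-1)/6$. In general, let $I$ be the set of clumps met by the path from $x$ to $x'$, and put $\alpha_I=\sum_{i\in I}\alpha_i$. Given the sequence of these clumps, the entry and exit vertices are independent and uniform. Adding variances gives
$$\mathbb EX^2=d^2(\mathbb E\alpha_I-1)/12.$$

The weighted Cayley formula gives $\mathbb P(I)=|I|!\,\frac{\alpha_I}d\prod_{i\in I}\frac{\alpha_i}d$. It follows that
$$\mathbb E\big[1-\alpha_I/d\,;\ |I|=k\big]=\tfrac k{k+1}\,\mathbb P(|I|=k+1).$$
Summing over $k$ gives $\mathbb E\alpha_I=d\,\mathbb E|I|^{-1}$.

For $x\ne x'$, adding the edge $xx'$ creates a cycle with $|I|$ edges outside the clump trees. Hence
$$T^1_\alpha=\tfrac12T^0_\alpha\big(d^2\,\mathbb E|I|^{-1}-d\big)=\frac{6\,T^0_\alpha\,\mathbb EX^2}d.$$
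So (2) with $g=1$ is the second formula in (1).

## 4. Proof of Theorem C

Notation introduced in this section is local to it. We first estimate a Laplace transform, and then pass to moments by exponential tilting.

### 4.1 Preliminaries

Put $L=-\log\kappa$, $\Psi(u)=\int_0^u\psi$ and $\omega=\sqrt{\kappa(1-\kappa)}$. The function $L'=\coth(u/2)-2/u$ increases from 0 to 1, and $0<L''\le1/6$. So $L\le\min(u,u^2/12)$. Also $\psi'=(1-\kappa)L'$ increases from 0 to 1 and has bounded derivative. Hence $\Phi'(u)=\int_0^1s\,\psi'(us)\,ds$ increases from 0 to $1/2$, and the $u$ in Theorem C exists and is unique.

Let $t>0$ be small, and put $\sigma_j=1/\kappa(tj)$. Theorem A gives
$$G_{1^n}(t)=t^{2n-2}n^{n-3}M_n(t),\qquad M_n(t)=\mathbb Ee^{tX_n}=\mathbb E\prod_e\sigma_{h_e}.\tag{5}$$
Here $X_n=X_T$ for a uniform labelled tree $T$ on $n$ vertices.

Put $c_n=n^{n-1}e^{-n}/n!$, so that $\sum c_n=1$ and $nc_n\le1$. Put $a_n=c_nM_n(t)$. Removing the root of a tree gives $\sum a_nz^n=(z/e)\exp\sum\sigma_na_nz^n$. Logarithmic differentiation, and the bounds $1\le\sigma_h\le e^{t^2h^2/12}$, give
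$$(n-1)a_n=\sum_{j=1}^{n-1}(n-j)\sigma_{n-j}\,a_{n-j}a_j,\qquad c_j\le a_j\le c_je^{t^2j^3/12}.\tag{6}$$

Write $u=tn$ and $E_n=e^{\Psi(tn)/t}$. Functions written without an argument are evaluated at $u$.

**Proposition.** *As $t\to0$, uniformly for $3\varepsilon/t\le n\le t^{-3/2}$,*
$$a_n\sim\hat a_n:=\frac t{2\pi}\,\omega(tn)\,E_n.$$

We use three facts. First, by Taylor's theorem,
$$e^{-j\psi}\le E_{n-j}/E_n\le e^{-j\psi+tj^2/2}.\tag{7}$$

Second, for each $u_0>0$ there is $\vartheta>0$ such that
$$E_jE_{n-j}/E_n\le e^{-\vartheta u\min(j,n-j)}\qquad(u\ge u_0).\tag{8}$$
Indeed, $\Psi(u)-\Psi(s)-\Psi(u-s)$ is concave in $s$ and vanishes at $s=0$. Its value at $s=u/2$ is positive, and is asymptotic to $u^2/4$ as $u\to\infty$.

Third, the numbers
$$\beta_j=c_je^{-j\psi}/\kappa=(j\kappa)^{j-1}e^{-j\kappa}/j!$$
form the Borel distribution, so
$$\sum\beta_j=1,\qquad\sum j\beta_j=(1-\kappa)^{-1},\qquad\sum j^2\beta_j=(1-\kappa)^{-3}.\tag{9}$$

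### 4.2 Proof of the Proposition

**Step 1: rough bounds.** We claim that for each $\eta>0$ there is $K$ such that, for all small $t$ and all $n\ge1$,
$$K^{-1}e^{-\eta n}\le b_n:=na_n/E_n\le e^{\eta n}.\tag{10}$$

By (6), (7) and $L'\le1$, we have $b_n\ge\sum_{j<n}\beta_je^{-tj}b_{n-j}$. Since $\beta_j/c_j$ decreases in $j$, we have $\sum_{j<n}\beta_j\ge\sum_{j<n}c_j$. This is at least $e^{-\eta/2}$ for $n\ge n_0(\eta)$. For $t\le\eta/2$ the lower bound follows by induction, with $K$ chosen to cover $n<n_0$.

The upper bound follows directly from (6) when $u\le u_0:=\sqrt{12\eta}$. For larger $u$, induction gives
$$(1-1/n)\,b_ne^{-\eta n}\le\sum_{j<n}\sigma_{n-j}\,a_je^{-\eta j}E_{n-j}/E_n,\qquad a_je^{-\eta j}\le E_j/j.$$
Fix a large $J$ and split the sum into three parts.

- By (6) and (7), the terms $j\le J$ sum to at most $e^{-\eta}+o(1)$.
- By (8), the terms $J<j\le n/2$ sum to at most $\sum_{j>J}e^{u-\vartheta uj}$. This is arbitrarily small for large $J$, uniformly in $u\ge u_0$.
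- By (8), the terms $j>n/2$ sum to at most $\frac2n\sum_{i\ge1}e^{ti-\vartheta ui}=O(t)$.

For large $J$ and small $t$, the total is less than $1-1/n$. This proves (10).

**Step 2: an approximate averaging identity.** From now on $u\ge\varepsilon$, and constants may depend on $\varepsilon$. Take $\vartheta$ from (8) with $u_0=\varepsilon$, and fix $0<\delta<\min(1,\varepsilon/2,\psi(\varepsilon)/2)$.

Apply (8), and (10) with $\eta=\vartheta\delta/4$. The terms of (6) with $\min(j,n-j)>\delta/t$ make up a fraction $O(ne^{(t+2\eta-\vartheta\delta)n})=O(t^2)$ of the sum. Hence $q_n=a_n/\hat a_n$ satisfies
$$q_n=(1+O(t^2))\sum_{j\le\delta/t}\pi_{n,j}\,q_{n-j},\qquad\pi_{n,j}=\frac{(n-j)\sigma_{n-j}+j\sigma_j}{n-1}\cdot\frac{a_j\hat a_{n-j}}{\hat a_n}.\tag{11}$$

The first two derivatives of $\log\omega$ are bounded on $[\varepsilon/2,\infty)$, and $1/n=O(t)$. For $j\le\delta/t$, Taylor's theorem therefore gives
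$$\frac{(n-j)\sigma_{n-j}+j\sigma_j}{n-1}=\frac1\kappa\Big(1+\frac{1-j(1-\kappa)}n-tjL'+O(t^2j^2)\Big),$$
$$\frac{a_j\hat a_{n-j}}{\hat a_n}=c_je^{-j\psi}\exp\Big(\frac{tj^2\psi'}2-tj\frac{\omega'}\omega+O(t^2j^3)\Big).$$
By (6) and (7), the last exponential is $O(e^{\delta j})$. Also $\beta_j\le e^{1-(j-1)\psi}=O(e^{-2\delta j})$. Thus $\pi_{n,j}=O(e^{-\delta j})$, and
$$\pi_{n,j}=\beta_j\Big[1+\frac{1-j(1-\kappa)}n+t\Big(\frac{j^2\psi'}2-j\Big(L'+\frac{\omega'}\omega\Big)\Big)\Big]+O(t^2j^4e^{-\delta j}).$$

Now $\psi'=(1-\kappa)L'$ and $L'+\omega'/\omega=L'/(2(1-\kappa))$. By (9), both correction terms sum to zero over all $j\ge1$. The tail $j>\delta/t$ is exponentially small. So
$$\sum_{j\le\delta/t}\pi_{n,j}=1+O(t^2).\tag{12}$$

**Step 3: $q_n$ is asymptotically constant.** Consider the decreasing Markov chain that jumps from $n$ to $n-j$ with probability proportional to $\pi_{n,j}$. Since $\beta_1=e^{-\kappa}\ge1/e$, a jump of size 1 has probability at least $1/3$ for small $t$.

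For $\varepsilon/t\le m\le n\le t^{-3/2}$, let $Z_{n,m}$ be the first position $\le m$ of the chain started at $n$. It is reached in at most $t^{-3/2}$ steps. So (11) and (12) give
$$q_n=(1+O(t^{1/2}))\;\mathbb E\,q_{Z_{n,m}}.\tag{13}$$

Each site is visited at most once, so the bound on $\pi_{n,j}$ gives $\mathbb P(Z_{n,m}\le m-i)=O(e^{-\delta i})$. Hence, for some constant $K'$, the chain visits $[m,m+K']$ with probability at least $1/2$. It therefore hits $m$ with probability at least $p:=3^{-K'}/2$. By (13), $q_m\le(2/p)\,q_n$.

Take $n,n'\in[3\varepsilon/t,t^{-3/2}]$ and $m=\lceil2\varepsilon/t\rceil$. Couple the chains from $n$ and $n'$ in rounds. In each round, run the higher chain until it reaches or passes the lower one. Once they meet, let them move together.

Each round produces a meeting with probability at least $p$. It lowers the lower position by an amount of bounded mean. Considering $k=\lfloor t^{-1/2}\rfloor$ rounds, the chains fail to meet above $m$ with probability at most $(1-p)^k+O(kt)=o(1)$.

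Both $Z_{n,m}$ and $Z_{n',m}$ lie in $[\varepsilon/t,m]$, where $q\le(2/p)\,q_{n'}$. So (13) gives $q_n\sim q_{n'}$, uniformly.

**Step 4: the constant is 1.** Take $n=\lfloor t^{-3/2}\rfloor$, so that $u\sim n^{1/3}$. Put
$$F_m=\frac{G_{1^m}(t)}{m!},\qquad Q_m=\sum_{\lambda\vdash m}\Big(\frac{\dim\lambda}{m!}\Big)^2e^{tc(\lambda)}.$$
The character formula says that $\sum Q_mz^m=\exp\sum F_mz^m$.

If $\lambda\vdash m$ has $\lambda_1=m-k$, then $c(\lambda)\le\binom m2-mk/2$. The sum of $(\dim\lambda)^2$ over these $\lambda$ is at most $\binom mk^2k!\le m^{2k}$. Since $n^2e^{-u/4}\to0$, we get $Q_m\sim e^{t\binom m2}/m!^2$ uniformly for $n/2\le m\le n$.

Using $F_k\le Q_k\le e^{t\binom k2}$, we also get
$$0\le Q_n-F_n\le\sum_{k=1}^{n-1}Q_kQ_{n-k}=O\Big(Q_n\sum_{k\ge1}(n^2e^{-u/2})^k\Big)=o(Q_n).$$
By (5) and Stirling's formula,
$$a_n=n^2e^{-n}t^{2-2n}F_n\sim\frac t{2\pi}\,ue^{-u/2}\,e^{n(u/2-2\log u+1)}.$$

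On the other hand, $\psi=u-2\log u-1+\kappa+2\log(1-e^{-u})$. The integrals of the last two terms over $(0,\infty)$ are $\pi^2/3$ and $-\pi^2/3$. Hence
$$\Psi(u)=u^2/2-2u\log u+u+O(u^2e^{-u}).$$
Also $\omega\sim ue^{-u/2}$. So $q_n\to1$, and Step 3 completes the proof of the Proposition. ∎

### 4.3 Extracting the genus

Since $c_d\sim(2\pi)^{-1/2}d^{-3/2}$, the Proposition gives, uniformly for $3\varepsilon\le u\le d^{1/3}$,
$$M_d(u/d)\sim\sqrt{\frac d{2\pi}}\;u\,\omega(u)\,e^{d\Phi(u)}.\tag{14}$$

Now let $u\Phi'(u)=2g/d$ and $t=u/d$. The hypothesis on $g$ gives $4\varepsilon\le u=O(d^{1/4})$. Let $\tilde{\mathbb E}$ denote expectation under the tilted law with density $e^{tX_d}/M_d(t)$. Put
$$W=\frac{tX_d-2g}{\sqrt{2g}},\qquad v(u)=\frac{u\Phi''(u)}{\Phi'(u)}.$$
The function $v$ is continuous. It tends to 0 at infinity, because $u\Phi''=\psi'-2\Phi'$.

For fixed real $s$, apply (14) at $u$ and at $u+su/\sqrt{2g}$. The difference between these points tends to 0, so Taylor's theorem gives
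$$\tilde{\mathbb E}e^{sW}=e^{s^2v(u)/2+o(1)}.$$
Thus $W$ converges in law to $\mathcal N(0,v_*)$ along any subsequence on which $v(u)\to v_*$.

Define
$$\phi_g(w)=\sqrt{4\pi g}\;\frac{\max(y,0)^{2g}\,e^{-y}}{(2g)!},\qquad y=2g+w\sqrt{2g}.$$
By Stirling's formula, $0\le\phi_g\le1$ and $\phi_g(w)\to e^{-w^2/2}$ locally uniformly. Hence $\tilde{\mathbb E}\phi_g(W)\sim(1+v(u))^{-1/2}$. Since $X_d$ is symmetric,
$$\frac{\mathbb EX_d^{2g}}{(2g)!}=\frac{2M_d(t)}{t^{2g}\sqrt{4\pi g}}\,\tilde{\mathbb E}\phi_g(W)\sim\frac{2M_d(t)}{t^{2g}\sqrt{2\pi d\,(u\Phi'+u^2\Phi'')}}.$$
By (2), $G^g_{1^d}$ is $(2d+2g-2)!\,d^{d-3}$ times the left side. Substituting (14) proves Theorem C. ∎
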